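\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\ints}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\AH}{AH}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We attach an explicit lattice to every $(\ints/p)^r$-extension of $k[[t]]$, and show that the extension can lift to characteristic zero only if this lattice descends along the $(r-1)$st power of Frobenius. We prove that this is the only obstruction whenever the last upper ramification jump is at least $p$ times the preceding one, and we extend the result to semidirect products of $(\ints/p)^r$ with a group of scalars. For $r=2$, this shows that the congruence of Green and Matignon is sufficient in that range. For $r\geq 3$ (or $r\geq 4$ if $p=2$), the obstruction is not determined by the ramification filtration, and a general extension with any given jumps does not lift.
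\end{abstract}

\title[Lifting elementary abelian extensions]{Lifting elementary abelian extensions and the Frobenius descent criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. For a finite group $G$, a \emph{local $G$-extension} is a $G$-Galois extension $k[[z]]/k[[s]]$. Our subject is the following question.

\begin{problem}[The local lifting problem]
Given a local $G$-extension, decide whether it is the reduction of a $G$-Galois extension $R[[Z]]/R[[S]]$, for some discrete valuation ring $R$ of characteristic zero with residue field $k$. When it is, we say that the extension \emph{lifts}.
\end{problem}

By the local-global principle (see \cite{GM}), a Galois cover of smooth projective curves lifts exactly when the local extensions at its ramification points do. The known general obstructions are those of Bertin \cite{Be}, of Chinburg--Guralnick--Harbater (the KGB obstruction, \cite{CGH}), and of Brewis--Wewers (the Hurwitz tree obstruction, \cite{BrW}). All three depend only on the ramification filtration.

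Most of the positive results concern groups with cyclic $p$-Sylow subgroup. Cyclic extensions always lift, by Obus--Wewers and Pop (\cite{OW}, \cite{Po}), and Obus conjectured in \cite{Ob} that the KGB obstruction is the only one whenever the $p$-Sylow subgroup is cyclic. The case where this subgroup has order $p$ is due to \cite{OSS}, \cite{BW} and \cite{BWZ}. Obus treated $D_9$, and Dang, Das, Karagiannis, Obus and Thatte \cite{DDKOT} treated $D_{25}$ and $D_{27}$. Recent preprints give proofs for all dihedral groups in odd characteristic (Hayashi, \cite{Ha}) and for the conjecture itself (Kalita--Ray, \cite{KR}).

Far less is known once the $p$-Sylow subgroup is not cyclic, even for $G=(\ints/p)^r$. Let $u_1\leq\cdots\leq u_r$ be the upper ramification jumps of a local $(\ints/p)^r$-extension, counted with multiplicity. If the extension lifts, then
\begin{equation}\label{Ebertin}
u_i\equiv -1 \pmod{p^{r-i}}\qquad (1\leq i\leq r).
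\end{equation}
This is due to Green--Matignon \cite{GM} for $r=2$; see \cite{Be} and \cite{Ya} in general. The congruences suffice for $(\ints/2)^2$ and $(\ints/2)^3$, by Pagot (\cite{Pa2}, \cite{Pa3}). For the remaining non-cyclic groups $(\ints/p)^r$, special families are known to lift (\cite{GM}, \cite{Ma}, \cite{Pa1}, \cite{MPT}), some extensions satisfying (\ref{Ebertin}) are known not to lift (\cite{Pa1}), and liftability can be rephrased as the existence of lifts of cyclic subextensions with suitably overlapping branch loci (\cite{GM}, \cite{Ya}).

We give a criterion that can be read off from the equations of the extension. Let $m$ divide $p-1$, and let
\[
G=(\ints/p)^r\rtimes\ints/m,
\]
where $\ints/m$ acts faithfully by scalars. Thus $G$ is elementary abelian for $m=1$ and generalized dihedral for $m=2$. Given a local $G$-extension, let $k[[t]]$, with $t^m=s$, be the ring fixed by $(\ints/p)^r$, and let $u_1\leq\cdots\leq u_r$ be the upper jumps of $k[[z]]/k[[t]]$. The extension $k((z))/k((t))$ is given by equations
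\[
y_i^p-y_i=h_i\qquad(1\leq i\leq r),
\]
with each $h_i$ in \emph{standard form}, that is, a polynomial in $t^{-1}$ whose exponents are all prime to $p$. Put $f_i=dh_i/dt$.

\begin{definition}\label{Dcriterion}
The \emph{Moore lattice} $E\subset k((t))^r$ is the $k[[t]]$-span of the vectors $(f_1^{p^j},\ldots,f_r^{p^j})$ for $0\leq j\leq r-1$. The \emph{Frobenius descent criterion} holds if $E$ has a basis consisting of vectors with entries in $k((t^{p^{r-1}}))$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{Tmain}
Consider a local $G$-extension, with $G$ as above and $r\geq2$.
\begin{enumerate}[\upshape(i)]
\item If it lifts, then $u_1\equiv-1\pmod m$ and the Frobenius descent criterion holds.
\item The converse is true if $u_r\geq pu_{r-1}$. It is also true if
\begin{equation}\label{Egap}
u_r+1\ \geq\ (p-1)\sum_{i=1}^{r-1}\frac{u_i+1}{p^{\,r-1-i}}.
\end{equation}
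\end{enumerate}
\end{theorem}

There is no restriction on $p$, on $r$, or on the first $r-1$ jumps. The congruences (\ref{Ebertin}) say precisely that the elementary divisors of $E$ are $p^{r-1}$th powers. For $r=2$ this is equivalent to the criterion, but in general it is weaker. The next theorem describes the consequences. In it, ``general'' means outside a proper Zariski closed subset of the irreducible space of coefficients of the $h_i$.

\begin{theorem}\label{Tjumps}
Let $r\geq 2$, let $u_1\leq\cdots\leq u_r$ be positive integers prime to $p$ satisfying \textup{(\ref{Ebertin})}, and consider the local $(\ints/p)^r$-extensions with these jumps.
\begin{enumerate}[\upshape(i)]
\item If $r=2$ and $u_2+1\geq(p-1)(u_1+1)$, then all of them lift.
\item If $r=2$ and $u_2+1\leq(p-2)(u_1+1)$, then a general one does not lift.
\item If \textup{(\ref{Egap})} holds, then at least one of them lifts.
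\item If $r\geq3$ and $p$ is odd, or if $r\geq4$, then a general one does not lift.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cjumps}
The ramification jumps of a local $(\ints/p)^r$-extension always determine whether it lifts if and only if $r=1$, or $p=2$ and $r\leq3$.
\end{corollary}

\begin{remark}
By Theorem~\ref{Tjumps}(ii), a hypothesis on the last jump is needed in Theorem~\ref{Tmain}(ii): for odd $p$, the factor $p-1$ in (\ref{Egap}) cannot be replaced by $p-2$. We do not determine exactly which extensions lift when (\ref{Egap}) fails. In particular, we leave open whether all extensions lift when $r=2$, $p$ is odd, and $(u_2+1)/(u_1+1)$ lies strictly between $p-2$ and $p-1$.
\end{remark}

\begin{remark}
The proofs build on several earlier ideas. The relation between lifts and logarithmic differential forms, including the use of Teichm\"uller lifts of the poles, appears in work of Matignon and Pagot (\cite{Ma}, \cite{Pa1}), and equations in power sums of the poles are central to \cite{OW} and \cite{Ob}. Moore determinants were used to study spaces of logarithmic forms in \cite{FM} and \cite{MPT}. Breaking up an extension by a deformation in characteristic $p$ before lifting it is the strategy of Pop \cite{Po}.
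\end{remark}

\subsection{Outline of the paper}
In \S\ref{Scriterion} we establish the basic properties of the Moore lattice. In \S\ref{Slog} we use tilting to move the lifting problem to characteristic $p$. The result is Proposition~\ref{Ptilt}: an extension lifts exactly when $(dh_1,\ldots,dh_r)$ is a limit of multiples of logarithmic forms with a prescribed number of poles. In \S\ref{Snecessity} we deduce Theorem~\ref{Tmain}(i) from the semicontinuity of the rank of a matrix.

Theorem~\ref{Tmain}(ii) is proved in \S\ref{Ssufficiency}. We first lift all $(\ints/p)^2$-extensions with jumps $(p-1,p^2-p-1)$ by a direct construction. We then use the descended lattice to deform an arbitrary extension into pieces of this kind and at most one piece of rank one. Theorem~\ref{Tjumps} and Corollary~\ref{Cjumps} are proved in \S\ref{Sjumps}.

\section{The Frobenius descent criterion}\label{Scriterion}

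Write $\OO=k[[t]]$, $q=p^{r-1}$ and $f=(f_1,\ldots,f_r)$. The $\FF_p$-span of the $h_i$ is determined by the extension and by $t$, and the criterion does not depend on the choice of basis. We choose a basis adapted to the filtration by degree. Then, with $n_i=u_i+1$,
\begin{equation}\label{Eadapted}
\ord\Big(\sum_i a_if_i\Big)=-\max\{n_i \mid a_i\neq0\}\qquad\text{for } 0\neq(a_i)\in\FF_p^r.
\end{equation}
We set
\[
N=\sum_{i=1}^r \frac{n_i}{p^{r-i}},\qquad d=N-n_r.
\]
In this notation, (\ref{Egap}) reads $n_r\geq p(p-1)d$. Since $\ints/m$ acts by scalars, all exponents occurring in the $h_i$ are congruent modulo $m$. So $u_1\equiv-1\pmod m$ if and only if $f\in k((t^m))^r$.

We call a function \emph{exact} if it is a derivative with respect to $t$. Exact functions form a vector space over the field of $p$th powers, and their polar parts are exact.

For a vector $v$, let $v^{[j]}$ be the vector of $p^j$th powers of its entries. For an $\OO$-lattice $L$, let $L^{[j]}$ be the lattice spanned by the $v^{[j]}$ with $v\in L$, let $L^\vee$ be the dual under the standard pairing $\langle\ ,\ \rangle$, and let $\ind L$ be the order of the determinant of a basis. The operation $L\mapsto L^{[1]}$ commutes with duality, and multiplies by $p$ the exponents of the elementary divisors of one lattice relative to another. In particular, it preserves and reflects inclusions. The Frobenius descent criterion says that $E^\vee=\Lambda^{[r-1]}$ for some lattice $\Lambda$.

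Recall Moore's formula (\cite[Corollary 1.3.7]{Go}):
\[
\Delta(v_1,\ldots,v_n):=\det\big(v_i^{p^{j-1}}\big)_{i,j}=\prod_{i=1}^n\ \prod_{a\in\FF_p^{i-1}}(a_1v_1+\cdots+a_{i-1}v_{i-1}+v_i).
\]
Let $M$ be the matrix with columns $f,f^{[1]},\ldots,f^{[r-1]}$.

\begin{lemma}\label{Llattice}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item The elementary divisors of $E$ relative to $\OO^r$ are $t^{-p^{i-1}n_i}$ for $1\leq i\leq r$. In particular, $\ind E=-qN$, and the criterion implies \textup{(\ref{Ebertin})}.
\item We have $E\subset E^{[1]}$, and the quotient is a cyclic $\OO$-module.
\item If $r=2$, the criterion holds if and only if $p\mid n_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $c\times c$ minor of $M$ has order at least $-\sum_{i>r-c}p^{i-1}n_i$. By Moore's formula and (\ref{Eadapted}), equality holds for the lower right minor. This proves (i).

Let $\phi$ run through the nonzero $\FF_p$-linear combinations of the $f_i$. Then $X\prod_\phi(1-X/\phi)$ is an additive polynomial of degree $p^r$, with coefficients in $\OO$ and linear term $X$, that vanishes at every $f_i$. Hence $f\in E^{[1]}$, and $E^{[1]}/E$ is generated by $f^{[r]}$. This proves (ii).

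For (iii), suppose $p\mid n_1$ and put $\Delta=\det M$. By Cramer's rule,
\[
f'=\frac{\Delta'}{\Delta}\,f+\frac{f_1f_2'-f_2f_1'}{\Delta}\,f^{[1]}.
\]
Both coefficients lie in $\OO$, since $\ord\Delta=-n_1-pn_2$ is divisible by $p$ and is at most $-n_1-n_2-1$. So $E$ is stable under $d/dt$. For $v\in E$, the vector $\sum_{i<p}(-t)^iv^{(i)}/i!$ has derivative zero and is congruent to $v$ modulo $tE$. Thus $E$ has a basis with entries in $k((t^p))$. The converse follows from (i).
\end{proof}

In higher rank the criterion also constrains the lower order terms of $f$.

\begin{lemma}\label{Lwronskian}
Let $1\leq\delta<p^{r-2}$, let $\partial$ be the Hasse derivative of order $\delta$, and put $W=\det(\partial f,f,f^{[1]},\ldots,f^{[r-2]})$. If the criterion holds, then
\[
\ord W\geq-\frac{n_1}{p}-\sum_{i=2}^rp^{i-2}n_i.
\]
\end{lemma}

\begin{proof}
Since $p\delta<q$, the Hasse derivative of order $p\delta$ is $k((t^q))$-linear. It preserves $\OO$, hence $E$, and it sends $f^{[1]}$ to $(\partial f)^{[1]}$. When $(\partial f)^{[1]}$ is written in terms of the columns of $M$, the coefficient of $f$ is $W^p/\det M$. So $p\ord W\geq-qN$.
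\end{proof}

\begin{example}\label{Xmain}
Let $p$ be odd, $m=1$ and $\gamma\in k$, and take
\[
h_1=t^{1-p^2}+\gamma t^{2-p^2},\qquad h_2=t^{1-2p^2},\qquad h_3=t^{1-2p^3}.
\]
If $\gamma=0$, then $f$ has entries in $k((t^{p^2}))$ and the criterion holds. If $\gamma\neq0$, then for $\delta=1$ we get $W=2\gamma t^{-p^2}\Delta(f_2,f_3)$, which has order $-n_1-n_2-pn_3$. So the criterion fails.
\end{example}

\section{The logarithmic form approach}\label{Slog}

\subsection{Limits of logarithmic forms}
View $\mu_m$ as a subgroup of $\FF_p^\times$. We consider finite lists of pairs $(x_\nu,g_\nu)$, where $x_\nu$ lies in a field of characteristic $p$ and $g_\nu\in\FF_p^r$. Repetitions and zero entries are allowed. A list is \emph{symmetric} if it is a concatenation of lists of the form $(\zeta x,\zeta g)_{\zeta\in\mu_m}$.

Let $n$ be a multiple of $m$. Consider the affine space of triples $(\varpi,D,F)$, where $\varpi\in k$, $D\in k[t]$ is monic of degree $n$, and $F\in k[t]^r$ has degree less than $n$. Call a triple \emph{logarithmic} if $\varpi\neq0$ and
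\[
D=\prod_{\nu=1}^n(t-x_\nu),\qquad \frac FD=\frac1\varpi\sum_{\nu=1}^n\frac{g_\nu}{t-x_\nu}
\]
for some symmetric list. Let $X_{n,m}$ be the Zariski closure of the set of logarithmic triples.

\begin{definition}
A pair $(D,\phi)$ with $\phi\in k(t)^r$ is an \emph{$m$-limit} if $(0,D,D\phi)$ is a point of $X_{\deg D,m}$.
\end{definition}

The logarithmic triples are the union of the images of finitely many finite morphisms from $\mathbb G_m\times\mathbb A^{n/m}$ to the open set $\varpi\neq0$, all defined over $\FF_p$. Hence $X_{n,m}$ is defined over $\FF_p$, independently of $k$, and its points with $\varpi\neq0$ are logarithmic. Each of its components has dimension $n/m+1$ and dominates the $\varpi$-line.

\begin{lemma}\label{Lsum}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item If $(D_1,\phi_1)$ and $(D_2,\phi_2)$ are $m$-limits, so is $(D_1D_2,\phi_1+\phi_2)$.
\item If $(t^n,\phi)$ is a $1$-limit and $x\in k$, then
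\[
\Big((t^m-x^m)^n,\ \sum_{\zeta\in\mu_m}\phi(\zeta^{-1}t-x)\Big)
\]
is an $m$-limit.
\item Linear maps $\FF_p^{r'}\to\FF_p^r$ carry $m$-limits to $m$-limits.
\end{enumerate}
\end{lemma}

\begin{proof}
Each operation is given by a morphism that fixes $\varpi$ and preserves logarithmic triples. This proves (ii) and (iii). In (i), the source of the morphism is a fiber product of two varieties flat over the $\varpi$-line. It is therefore flat over that line, so its open subset $\varpi\neq0$ is dense.
\end{proof}

Let $C$ be the completed algebraic closure of $\Frac W(k)$, and let $C^\flat$ be its tilt (\cite{Fo}, \cite[\S3]{Sc}). This is a complete algebraically closed valued field containing $k$, with valuation ring $\OO^\flat$, maximal ideal $\mm^\flat$ and residue field $k$. There is a multiplicative surjection $C^\flat\to C$, written $x\mapsto x^\sharp$, that preserves absolute values, induces the identity on the residue field, and is the Teichm\"uller map on $k$. There is also a ring homomorphism $\theta\colon W(\OO^\flat)\to\OO_C$ with $\theta([x])=x^\sharp$.

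\begin{lemma}\label{Lmoments}
Let $\phi\in(t^{-1}k[t^{-1}])^r$, and fix any nonzero $\varpi\in\mm^\flat$. Then $(t^n,\phi)$ is an $m$-limit if and only if there is a symmetric list of length $n$, with all $x_\nu\in\mm^\flat$, such that
\begin{equation}\label{Emoments}
\frac1\varpi\sum_{\nu}g_\nu x_\nu^j\equiv\Res(t^j\phi\,dt)\pmod{\mm^\flat}\qquad\text{for all }j\geq0.
\end{equation}
\end{lemma}

\begin{proof}
By expanding $F/D$ in powers of $t^{-1}$, we see that such lists give exactly the logarithmic triples over $\OO^\flat$ that have first coordinate $\varpi$ and reduce to $(0,t^n,t^n\phi)$. If one exists, then its reduction lies in $X_{n,m}$. Conversely, a point of $X_{n,m}$ with first coordinate zero lies on an irreducible curve in $X_{n,m}$ on which that coordinate is not identically zero. Normalizing gives a $k[[\tau]]$-point whose first coordinate is a nonzero non-unit. By Weierstrass preparation, we may substitute an element of $\mm^\flat$ for $\tau$ so that this coordinate becomes $\varpi$.
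\end{proof}

\subsection{Tilting the lifting problem}
Let $\lambda=\zeta_p-1\in C$, and fix $\varpi\in\mm^\flat$ with $\varpi^\sharp=\lambda^p$ for this subsection. Recall that $((1+\lambda Y)^p-1)/\lambda^p$ has integral coefficients and reduces to $Y^p-Y$. Let $\UU$ be the multiplicative group of series $1+\sum_{j\geq1}b_jT^{-j}$ over $C$ with $|b_j|<1$ and $b_j\to0$. We write $\|\cdot\|$ for the Gauss norm. An element $H\in\UU$ with $\|H-1\|<|\lambda^p|$ is a $p$th power.

\begin{lemma}\label{Lartinhasse}
Let $x_1,\ldots,x_n\in\mm^\flat$ and $a_1,\ldots,a_n\in\ints$. Let $h$ be in standard form, with a lift $\tilde h\in T^{-1}W(k)[T^{-1}]$. Then
\[
\prod_\nu(1-x_\nu^\sharp/T)^{a_\nu}\in(1+\lambda^p\tilde h)\,\UU^p
\]
if and only if $\varpi^{-1}\sum_\nu a_\nu x_\nu^j\equiv\Res(t^j\,dh)\pmod{\mm^\flat}$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Write $X=T^{-1}$, $h=\sum c_jt^{-j}$ and $s_j=\sum a_\nu x_\nu^j$. For $p\nmid j$, put $\sigma_j=(-s_j/j)^\sharp$. Since $\Res(t^j\,dh)=-jc_j$ and $s_{pj}=s_j^p$, the congruences in the lemma are equivalent to the following statement:
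\begin{equation}\label{Esigma}
\sigma_j/\lambda^p\text{ is integral with reduction }c_j,\text{ for all }j\text{ prime to }p.
\end{equation}

Let $\varphi$ be the Frobenius of $W(\OO^\flat)$. For $w\in W(\OO^\flat)$, set
\[
A_w(X)=\exp\Big(\sum_{e\geq0}\theta(\varphi^ew)X^{p^e}/p^e\Big).
\]
Then $A_{w+w'}=A_wA_{w'}$ and $A_{[x]w}(X)=A_w(x^\sharp X)$, and $A_1$ is the Artin--Hasse exponential $\AH$. Writing $w=\sum p^e[w_e]$ shows that $A_w$ has integral coefficients. Taking logarithms, we find
\[
\prod_\nu(1-x_\nu^\sharp X)^{a_\nu}=\prod_{p\nmid j}A_{v_j}(X^j),\qquad v_j=-\frac1j\sum_\nu a_\nu[x_\nu]^j.
\]
Let $x$ be one of the $x_\nu$ of largest absolute value. Then $v_j=[-s_j/j]+p[x^j]v_j'$ for some $v_j'\in W(\OO^\flat)$. The product of the $A_{v_j'}((x^\sharp X)^j)$ lies in $\UU$. So, modulo $\UU^p$, the product in the lemma equals
\[
\Psi=\prod_{p\nmid j}\AH(\sigma_jX^j).
\]
With $\sigma=\max|\sigma_j|<1$, we have
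\begin{equation}\label{Epsi}
\Big\|\Psi-1-\sum_{p\nmid j}\sigma_jX^j\Big\|\leq\sigma^2.
\end{equation}

If (\ref{Esigma}) holds, then $\|\Psi-1-\lambda^p\tilde h\|<|\lambda^p|$, so $\Psi\in(1+\lambda^p\tilde h)\UU^p$. Conversely, suppose $\Psi=(1+\lambda^p\tilde h)H^p$ with $H\in\UU$. If $\|H-1\|>|\lambda|$, then $\|\Psi-1-(H-1)^p\|<\|H-1\|^p$. The largest coefficients of $\Psi-1$ then occur in degrees divisible by $p$, contradicting (\ref{Epsi}). Thus $H=1+\lambda Y$ with $Y$ integral. Now $(\Psi-1)/\lambda^p$ is integral and reduces to $h+y^p-y$, where $y\in t^{-1}k[t^{-1}]$ is the reduction of $Y$. By (\ref{Epsi}), this reduction is in standard form. So $y=0$, and (\ref{Esigma}) follows.
\end{proof}

We will use the \emph{different criterion} (\cite[I.3.4]{GM}). Let $R$ be a discrete valuation ring finite over $W(k)$, with uniformizer $\pi$. Consider a Galois extension of $\Frac R[[T]]$ in which $(\pi)$ is unramified and inert, with residue extension $k((z))/k((t))$. Then the degree of the different over $R[[T]][1/\pi]$ is at least that of $k[[z]]/k[[t]]$, with equality if and only if the integral closure of $R[[T]]$ is a lift of $k[[z]]$.

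\begin{proposition}\label{Ptilt}
A local $G$-extension with $m\mid n_1$ lifts if and only if $N\in m\ints$ and $(t^N,f)$ is an $m$-limit.
\end{proposition}

\begin{proof}
By the conductor-discriminant formula, the different of $k[[z]]/k[[t]]$ has degree $\sum_i(p^i-p^{i-1})n_i=q(p-1)N$. In characteristic zero, each branch point of a $(\ints/p)^r$-cover contributes $q(p-1)$. So the different criterion says that there are at least $N$ branch points, with equality exactly for a lift.

For $R$ as above, let $B$ be the completion of $R[[T]]_{(\pi)}$. If $\zeta_p\in R$, then the $p$th roots of the elements $1+\lambda^p\tilde h_i$ generate the unramified extension of $\Frac B$ with residue field $k((z))$.

Suppose that $(t^N,f)$ is an $m$-limit, and take a list as in Lemma~\ref{Lmoments}. The case $j=0$ of (\ref{Emoments}) gives $\sum g_\nu=0$. Lift the coordinates of $g_\nu$ to integers $a_{\nu i}$ with $\sum_\nu a_{\nu i}=0$. Choose $b_\nu$ algebraic over $\Frac W(k)$ with $|b_\nu-x_\nu^\sharp|<|\lambda^p|$, compatibly with multiplication by $\mu_m$, and put
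\[
\Phi_i=\prod_\nu(T-b_\nu)^{a_{\nu i}}.
\]
By Lemma~\ref{Lartinhasse}, $\Phi_i=(1+\lambda^p\tilde h_i)H_i^p$ with $H_i\in\UU$. Approximating $H_i$ by a polynomial in $T^{-1}$ with algebraic coefficients shows that $\Phi_i/(1+\lambda^p\tilde h_i)$ is a $p$th power in $B$ once $R$ is large enough. So in the extension of $\Frac R[[T]]$ generated by the $\Phi_i^{1/p}$, the prime $(\pi)$ is unramified and inert, with residue field $k((z))$. By symmetry, $\Phi_i([\zeta]T)$ equals $\Phi_i(T)^\zeta$ modulo $p$th powers, for $\zeta\in\mu_m$. Hence this field is Galois over $\Frac R[[T^m]]$, and its group is that of the residue extension, namely $G$. Over $R[[T]]$ there are at most $N$ branch points, so we have a lift.

Conversely, suppose we have a lift. After completing and enlarging $R$, we may assume that $R\subset C$ is finite over $W(k)$, contains $\zeta_p$, and makes all branch points rational. The ring fixed by $(\ints/p)^r$ is $R[[T]]$. By averaging, we may take $T$ to be a lift of $t$ on which $\zeta\in\mu_m$ acts through $[\zeta]$. There are exactly $N$ branch points $b_\nu\in\pi R$. Since $R[[T]]$ is factorial, the extension of $\Frac R[[T]]$ has Kummer generators
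\[
\Phi_i=U_i\prod_\nu(T-b_\nu)^{a_{\nu i}},\qquad U_i\in R[[T]]^\times,
\]
and we may choose them so that $\Phi_i$ and $1+\lambda^p\tilde h_i$ agree in $B^\times/B^{\times p}$. Let $g_\nu\in\FF_p^r\setminus\{0\}$ be the reduction of $(a_{\nu i})_i$. As $h_i(\zeta t)=\zeta h_i(t)$, the Kummer class of $\Phi_i([\zeta]T)$ is that of $\Phi_i^\zeta$. So the set of pairs $(b_\nu,g_\nu)$ is stable under $(b,g)\mapsto([\zeta]b,\zeta g)$, and this action is free. We can therefore choose $x_\nu\in\mm^\flat$ with $x_\nu^\sharp=b_\nu$ so that the list $(x_\nu,g_\nu)$ is symmetric.

Successive approximation modulo powers of $\pi$ gives the direct product decomposition
\[
B^\times=T^{\ints}\times R[[T]]^\times\times(\UU\cap B).
\]
Projecting to the first factor shows that $\sum g_\nu=0$. Projecting to the last shows that $\prod_\nu(1-b_\nu/T)^{a_{\nu i}}\in(1+\lambda^p\tilde h_i)\UU^p$. By Lemmas~\ref{Lartinhasse} and~\ref{Lmoments}, $(t^N,f)$ is an $m$-limit.
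\end{proof}

For $r=1$, it is known that a local $G$-extension lifts if and only if $u_1\equiv-1\pmod m$ (\cite{OSS}, \cite{BW}, \cite[Theorem 2.1]{BWZ}). Proposition~\ref{Ptilt} turns this into the following statement.

\begin{corollary}\label{Crankone}
If $\psi\in t^{-m}k[t^{-m}]$ is exact, with a pole of order $e$, then $(t^e,\psi)$ is an $m$-limit.
\end{corollary}

\section{Necessity of the criterion}\label{Snecessity}

\begin{proof}[Proof of Theorem~\ref{Tmain}(i)]
Suppose the extension lifts. Then so does its $\ints/p\rtimes\ints/m$-subextension defined by $h_1$, whence $u_1\equiv-1\pmod m$. By Proposition~\ref{Ptilt} and Lemma~\ref{Lmoments}, there is a list of length $N$ satisfying (\ref{Emoments}) for $\phi=f$. Consider the lattice
\[
\Lambda=\{v\in\OO^r\mid\langle v^{[j]},f\rangle\in\OO\text{ for }0\leq j\leq r-1\}.
\]

We claim that $\ind\Lambda\leq N$. Put $\kappa_{i,a}=\Res(t^af_i\,dt)$, and write the entries of $v\in\OO^r$ as $v_i=\sum_bv_{i,b}t^b$. Then
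\[
\Res\big(t^a\langle v^{[j]},f\rangle\,dt\big)^{1/p^j}=\sum_{i,b}v_{i,b}\,\kappa_{i,a+p^jb}^{1/p^j}.
\]
So $\ind\Lambda=\dim_k\OO^r/\Lambda$ is the rank of the matrix $\big(\kappa_{i,a+p^jb}^{1/p^j}\big)$, whose rows are indexed by $(j,a)$ and columns by $(i,b)$. By (\ref{Emoments}), this is the reduction of the matrix over $\OO^\flat$ with entries
\[
\Big(\frac1\varpi\sum_{\nu=1}^Ng_{\nu i}\,x_\nu^{a+p^jb}\Big)^{1/p^j}=\sum_{\nu=1}^N\Big(\frac{x_\nu^a}{\varpi}\Big)^{1/p^j}\cdot g_{\nu i}\,x_\nu^b,
\]
where $g_{\nu i}\in\FF_p$ is the $i$th coordinate of $g_\nu$. The latter is a sum of $N$ matrices of rank at most one over $C^\flat$. Its minors of size $N+1$ vanish, which proves the claim.

For $v\in\Lambda$ and $0\leq j\leq r-1$, we have
\[
\langle v^{[r-1]},f^{[j]}\rangle=\langle v^{[r-1-j]},f\rangle^{p^j}\in\OO.
\]
Thus $\Lambda^{[r-1]}\subset E^\vee$. But $\ind\Lambda^{[r-1]}\leq qN=\ind E^\vee$, by the claim and Lemma~\ref{Llattice}(i). So the two lattices are equal, and the criterion holds.
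\end{proof}

\section{Sufficiency of the criterion}\label{Ssufficiency}

\subsection{A construction in rank two}

\begin{proposition}\label{Pblock}
Let $\phi,\psi\in t^{-1}k[t^{-1}]$ be exact, with poles of order at most $p$ and $p(p-1)$, respectively. Then $(t^{p^2-p+1},(\phi,\psi))$ is a $1$-limit.
\end{proposition}

\begin{proof}
We construct a list as in Lemma~\ref{Lmoments}. If $p=2$, then $\phi=a/t^2$ and $\psi=b/t^2$, and the list $(\varpi a,(1,0))$, $(\varpi b,(0,1))$, $(0,(1,1))$ works. So let $p$ be odd.

Being a limit is a closed condition, so we may assume that the poles have order exactly $p$ and $p(p-1)$. If (\ref{Emoments}) holds, then it continues to hold with $t^j$ replaced by any element of $k[[t]]$. The problem therefore depends only on the forms $\phi\,dt$ and $\psi\,dt$ modulo regular forms, and not on the uniformizer. Choosing $t$ so that a primitive of $\phi\,dt$ equals $t^{1-p}$, we may assume that
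\[
\phi=t^{-p},\qquad\psi=U/t^{p(p-1)},
\]
where $U\in k[t]$ is exact and $U(0)\neq0$.

\emph{Step 1: splitting the pole of $\psi$.} Fix a nonzero $\rho\in\mm^\flat$. By Hensel's lemma, we can factor
\[
t^pU-\rho^{p-1}t=QV
\]
in $\OO^\flat[t]$, where $Q$ is monic and reduces to $t^p$, and $V$ reduces to $U$. After substituting $\rho t$ for $t$ and dividing by $\rho^p$, the left side reduces to $U(0)t^p-t$. So $Q$ has $p$ distinct roots, one of them is $0$, and any two are at distance $|\rho|$. The form
\[
\eta=\frac{(t^pU-\rho^{p-1}t)\,dt}{Q^p}=\frac{V\,dt}{Q^{p-1}}
\]
is exact, since $p$ is odd. Expanding in powers of $t^{-1}$ gives
\begin{equation}\label{Eresidues}
\sum_{Q(y)=0}\Res_y(t^j\eta)\equiv\Res(t^j\psi\,dt)\pmod{\mm^\flat}\qquad(j\geq0).
\end{equation}
The polar part of $\eta$ at $0$ is $\epsilon^{-1}t^{1-p}dt$, where $\epsilon=-Q'(0)^p/\rho^{p-1}$. Note that $|\epsilon|=|\rho|^{(p-1)^2}$.

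\emph{Step 2: local coordinates.} We claim that at each root $y$ of $Q$ there is a local coordinate $w$ such that
\[
t=\tau_y(w)\in\rho\,\OO^\flat[[w/\rho]],\qquad \eta-\epsilon^{-1}w^{1-p}dw\ \text{ is regular at } w=0.
\]
For $y=0$, take $\tau_0(w)=w$. In general, put $t=y+\rho v$. Then $\epsilon\rho^{p-2}\eta$ is $v^{1-p}dv$ times a unit of $\OO^\flat[[v]]$, because $(p-1)^2+(p-2)=p(p-1)-1$. It has no residue, so its polar part is $d(v^{2-p}J)/(2-p)$ for some unit $J$ of $\OO^\flat[[v]]$. As $2-p$ is prime to $p$, we can take $w=\rho vJ^{1/(2-p)}$.

\emph{Step 3: the list.} Put $\varpi=-\epsilon^{p-1}$, and take the $p^2-p+1$ pairs
\[
\big(a\epsilon,(1,a)\big)\ \text{ for }a\in\FF_p,\qquad\big(\tau_y(a\epsilon),(0,a)\big)\ \text{ for }y\neq0,\ a\in\FF_p^\times.
\]
The first coordinate of the left side of (\ref{Emoments}) is $\epsilon^{j-p+1}$ if $j$ is a positive multiple of $p-1$, and is zero otherwise. It reduces to $\Res(t^{j-p}dt)$, as required.

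For the second coordinate, fix $j$ and a root $y$ of $Q$, and write $\tau_y(w)^j=\sum_ic_iw^i$. The contribution of $y$ is
\[
\frac1\varpi\sum_{a\in\FF_p^\times}a\,\tau_y(a\epsilon)^j=\sum_{i\equiv-1\ (\mathrm{mod}\ p-1)}c_i\,\epsilon^{i+1-p}.
\]
The term $i=p-2$ equals $\Res_y(t^j\eta)$. The other terms vanish if $j=0$. If $j\geq1$, then $|c_i|\leq|\rho|^{1-i}$, so they have absolute value at most
\[
|\rho|^{\,1-i+(p-1)^2(i+1-p)},\qquad i\geq2p-3.
\]
The exponent increases with $i$, and equals $(p-2)((p-1)^2-2)>0$ at $i=2p-3$. So these terms lie in $\mm^\flat$, and (\ref{Eresidues}) completes the proof.
\end{proof}

\subsection{Deforming to pieces of rank two}
For the rest of this section, assume that $r\geq2$ and $m\mid n_1$. For a vector $v$ of length $r$, let $v^\circ$ consist of its first $r-1$ entries. The criterion is used only through the following lemma.

\begin{lemma}\label{Lell}
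Suppose that the Frobenius descent criterion holds and that $n_r\geq pd$. Then there exists $\ell\in k[t^m]^{r-1}$ such that
\begin{equation}\label{Eell}
\ord\Delta(\ell)=d,\qquad\langle\ell^{[j]},f^\circ\rangle\in\OO\quad(1\leq j\leq r-1).
\end{equation}
\end{lemma}

\begin{proof}
Write $E^\vee=\Lambda^{[r-1]}$. By Lemma~\ref{Llattice}(i) we have $\Lambda\subset t\OO^r$, and by Lemma~\ref{Llattice}(ii) we have $\Lambda^{[1]}\subset\Lambda$ with cyclic quotient. Since $f^{[r-1]}\in E$, we have $\langle\Lambda,f\rangle\subset\OO$.

The lattice $E^\vee$ is spanned by the rows of $M^{-1}$. Up to sign, the entries in the last column of $M^{-1}$ are the maximal minors of the first $r-1$ rows of $M$, divided by $\det M$. These minors have order at least $-\sum_{i<r}p^in_i=-pqd$. Hence the last entry $v_r$ of any $v\in\Lambda$ satisfies
\[
\ord v_r\geq N-pd=n_r-(p-1)d\geq n_r/p.
\]
It follows that
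\begin{equation}\label{Eregular}
\langle(v^\circ)^{[j]},f^\circ\rangle=\langle v^{[j]},f\rangle-v_r^{p^j}f_r\in\OO\qquad(v\in\Lambda,\ j\geq1).
\end{equation}

Let $\Lambda^\circ=\{v^\circ\mid v\in\Lambda\}$. The maximal minors of the first $r-1$ columns of $M^{-1}$ are $\pm f_r^{p^j}/\det M$ for $0\leq j\leq r-1$. Their least order is $qN-qn_r=qd$, so $\ind\Lambda^\circ=d$. The map $v\mapsto v^{[1]}$ induces a $p$-linear endomorphism of $\Lambda^\circ/t\Lambda^\circ$. It is nilpotent because $\Lambda^\circ\subset t\OO^{r-1}$, and its cokernel has dimension at most one because $\Lambda/\Lambda^{[1]}$ is cyclic. So if $\ell\in\Lambda^\circ$ generates the cokernel, then $\ell,\ell^{[1]},\ldots,\ell^{[r-2]}$ is a basis of $\Lambda^\circ$. Together with (\ref{Eregular}), this gives (\ref{Eell}).

Finally, $E^\vee$ has a basis with entries in $k((t^m))$. So for $v\in\Lambda$ and $\zeta\in\mu_m$ we have $(v(\zeta t)-v(t))^{[r-1]}\in tE^\vee$, and thus $v(\zeta t)-v(t)\in t\Lambda$. We may therefore average $\ell$ over $\mu_m$ without changing its class modulo $t\Lambda^\circ$. Truncating at a high order makes it a polynomial.
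\end{proof}

\begin{proposition}\label{Pdeform}
Suppose that $n_r\geq p(p-1)d$, and that some $\ell\in k[t^m]^{r-1}$ satisfies \textup{(\ref{Eell})}. Then the extension lifts.
\end{proposition}

\begin{proof}
We construct an $m$-limit over $C^\flat$ that reduces to $(t^N,f)$.

\emph{Step 1: deforming $\ell$.} Let $\tilde\ell=\ell+a+bt^m$, with $a,b\in(\mm^\flat)^{r-1}$. By Moore's formula, $\Delta(\tilde\ell)$ is the product of the polynomials $\langle\tilde\ell,g\rangle$, where $g$ runs through representatives of the lines in $\FF_p^{r-1}$. For general $a$ and $b$, these polynomials are separable, pairwise coprime, and not divisible by $t$. Since $\mm^\flat$ is infinite, we may choose such $a$ and $b$. Write
\[
\Delta(\tilde\ell)=QV,\qquad Q,V\in\OO^\flat[t],
\]
where $Q$ is monic and reduces to $t^d$, and $V(0)$ is a unit. The $d$ roots of $Q$ are distinct and nonzero, and $\mu_m$ permutes them freely.

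\emph{Step 2: deforming $f$.} For $1\leq j\leq r-1$, the element $\alpha_j=\langle\ell^{[j]},f^\circ\rangle$ lies in $k[t^m]$. It is exact, because the entries of $\ell^{[j]}$ are $p$th powers. Define $\tilde f\in C^\flat(t^m)^r$ by
\begin{equation}\label{Edeform}
\langle\tilde\ell^{[j]},\tilde f^\circ\rangle=\alpha_j\quad(1\leq j\leq r-1),\qquad\tilde f_r=f_r\cdot(t^d/Q)^{p(p-1)}.
\end{equation}
The matrix of this linear system consists of $p$th powers and has determinant $(QV)^p$. So all entries of $\tilde f$ are exact. Put
\[
e=n_r-p(p-1)d\geq0,\qquad D=t^eQ^{p^2-p+1}.
\]
Then $\deg D=n_r+d=N$. The vector $D\tilde f$ has entries in $\OO^\flat[t][1/V]$ and reduces to $t^Nf$. Since $V$ is a unit of the local ring $\OO^\flat[t]/(D)$, the vector $D\tilde f$ is congruent modulo $D$ to a unique $F\in\OO^\flat[t]^r$ of degree less than $N$. Thus $F/D$ is the sum of the polar parts of $\tilde f$ at the roots of $D$, and $(D,F)$ reduces to $(t^N,t^Nf)$.

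\emph{Step 3: the polar parts.} Let $x$ be a root of $Q$. Choose a basis $g_1,\ldots,g_{r-1}$ of $\FF_p^{r-1}$ with $\langle\tilde\ell(x),g_1\rangle=0$, and write $\tilde f^\circ=\sum\phi_ig_i$. The system (\ref{Edeform}) becomes
\[
\sum_i\langle\tilde\ell,g_i\rangle^{p^j}\phi_i=\alpha_j\qquad(1\leq j\leq r-1).
\]
Its determinant vanishes to order exactly $p$ at $x$, and the coefficients of $\phi_1$ are divisible by $(t-x)^p$. By Cramer's rule, $\phi_1$ has a pole of order at most $p$ at $x$, and the other $\phi_i$ are regular there. So the polar part of $\tilde f$ at $x$ is
\[
\phi(t-x)\cdot(g_1,0)+\psi(t-x)\cdot(0,\ldots,0,1),
\]
with $\phi$ and $\psi$ as in Proposition~\ref{Pblock}. The polar part at $\zeta x$ is obtained by replacing $t$ with $\zeta^{-1}t$. At $t=0$, the vector $\tilde f^\circ$ is regular and $\tilde f_r$ has order exactly $-e$.

We now apply Proposition~\ref{Pblock} to each $\mu_m$-orbit of roots of $Q$, and Corollary~\ref{Crankone} at $t=0$ if $e>0$. In both, the algebraically closed field $C^\flat$ plays the role of $k$. By Lemma~\ref{Lsum}, the triple $(0,D,F)$ is a $C^\flat$-point of $X_{N,m}$. Since $X_{N,m}$ is closed and defined over $\FF_p$, the reduction $(0,t^N,t^Nf)$ also lies on it. By Proposition~\ref{Ptilt}, the extension lifts.
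\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}(ii)]
If (\ref{Egap}) holds, then $n_r\geq p(p-1)d\geq pd$, and we combine Lemma~\ref{Lell} with Proposition~\ref{Pdeform}. Suppose instead that $u_r\geq pu_{r-1}$. The criterion gives $q\mid n_1$, so $n_{r-1}\geq q$ and
\[
p(p-1)d\leq pn_{r-1}(1-1/q)\leq p(n_{r-1}-1)=pu_{r-1}<n_r.
\]
So (\ref{Egap}) holds in this case too.
\end{proof}

\begin{example}
The extension of Example~\ref{Xmain} has $u_3\geq pu_2$, so it lifts if and only if $\gamma=0$. Its ramification filtration does not depend on $\gamma$. Hence, for $\gamma\neq0$, it fails to lift although its Bertin, KGB and Hurwitz tree obstructions all vanish.
\end{example}

\section{Extensions with given ramification jumps}\label{Sjumps}

In this section $m=1$, and we fix jumps satisfying (\ref{Ebertin}). The tuples $(h_1,\ldots,h_r)$ in standard form that satisfy (\ref{Eadapted}) form a dense open subset $S$ of an affine space, and
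\[
\dim S=\sum_{i=1}^r\big(n_i-\lceil n_i/p\rceil\big).
\]

\begin{lemma}\label{Lclosed}
The set $L\subset S$ of tuples whose extension lifts is Zariski closed, of dimension at most $N-1$.
\end{lemma}

\begin{proof}
It is closed by Proposition~\ref{Ptilt}. By Lemma~\ref{Lsum}(ii), the map
\[
(x,f)\mapsto\big(0,\ (t-x)^N,\ (t-x)^Nf(t-x)\big)
\]
sends $\mathbb A^1\times L$ injectively into the fiber $\varpi=0$ of $X_{N,1}$. This fiber has dimension at most $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tjumps}]
Part (i) follows from Theorem~\ref{Tmain}(ii) and Lemma~\ref{Llattice}(iii). In the situation of (ii), we have
\[
\dim S-N=(p-2)n_1/p-\lceil n_2/p\rceil\geq0,
\]
so $L\neq S$ by Lemma~\ref{Lclosed}. For the remaining parts, fix $c_1,\ldots,c_r\in k$ linearly independent over $\FF_p$.

For (iii), set $n_0=b_0=0$ and define integers $b_i$ by $b_i-b_{i-1}=(n_i-n_{i-1})/p^{r-i}$. Put $\ell=(c_it^{b_i})_{1\leq i\leq r-1}$. Define $\phi\in k((t))^{r-1}$ by requiring $\langle\ell^{[j]},\phi\rangle$ to be $0$ for $0\leq j<r-2$ and $1$ for $j=r-2$. For nonzero $\chi\in\FF_p^{r-1}$, we have
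\[
\langle\chi,\phi\rangle=\prod_{g\in\FF_p^{r-1},\ \langle\chi,g\rangle=1}\langle\ell,g\rangle^{-1}.
\]
Indeed, after a change of basis $\chi$ is the last coordinate, and this is Cramer's rule combined with Moore's formula. Now $\langle\ell,g\rangle$ has order $b_j$ when the first nonzero entry of $g$ is the $j$th. So if the last nonzero entry of $\chi$ is the $i$th, then $\langle\chi,\phi\rangle$ has a pole of order
\[
p^{r-1-i}b_i+(p-1)\sum_{j<i}p^{r-2-j}b_j=n_i/p.
\]
Summing over $\chi$ gives $p^{r-2}(p-1)\ord\Delta(\ell)=\sum_{i<r}(p^i-p^{i-1})n_i/p$, that is, $\ord\Delta(\ell)=d$. Let $f^\circ$ be the polar part of $\phi^{[1]}$, and let $f_r=ct^{-n_r}$ with $c\in k$ general. Then $f$ is exact and satisfies (\ref{Eadapted}) and (\ref{Eell}). The corresponding extension lifts by Proposition~\ref{Pdeform}.

For (iv), it suffices by Lemma~\ref{Lclosed} to find one extension that does not lift. Let $\delta=1$ if $p$ is odd and $\delta=2$ if $p=2$, so that $\delta<p^{r-2}$. For $\gamma\in k$, take the exact functions
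\[
f_1=c_1t^{-n_1}+\gamma t^{\delta-n_1},\qquad f_i=c_it^{-n_i}\quad(i\geq2).
\]
The determinant of Lemma~\ref{Lwronskian} is
\[
W=\sum_i(-1)^{i-1}\,\partial f_i\cdot\Delta\big((f_j)_{j\neq i}\big).
\]
Its first term is $\gamma t^{-n_1}\Delta(f_2,\ldots,f_r)$, which for $\gamma\neq0$ has order
\[
\beta=-n_1-\sum_{i\geq2}p^{i-2}n_i.
\]
For $i\geq2$, the $i$th term vanishes if $n_i=n_2$, because $p^{r-2}\mid n_2$. Otherwise $n_i-n_2\geq\delta$, since all the $n_i$ are even when $p=2$. The order of the term is then at least
\[
\beta-\delta+\sum_{j=3}^i(p^{j-2}-1)(n_j-n_{j-1})\ \geq\ \beta-\delta+(n_i-n_2)\ \geq\ \beta.
\]
Only the leading coefficients $c_j$ can contribute to its coefficient of $t^\beta$, which is therefore independent of $\gamma$. So $\ord W=\beta$ for all but one value of $\gamma$. For those values the criterion fails by Lemma~\ref{Lwronskian}, and the extension does not lift by Theorem~\ref{Tmain}(i).
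\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cjumps}]
If $r=1$, or if $p=2$ and $r\leq3$, then lifting is equivalent to (\ref{Ebertin}), by \cite{OSS}, \cite{Pa2} and \cite{Pa3}. If $p$ is odd and $r=2$, Matignon \cite{Ma} constructed extensions with $u_1=u_2$ that lift, while a general extension with the same jumps does not, by Theorem~\ref{Tjumps}(ii). In all other cases, apply parts (iii) and (iv) of Theorem~\ref{Tjumps} to any jumps satisfying (\ref{Ebertin}) and (\ref{Egap}).
\end{proof}

\end{document}
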